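# A short elementary proof of the asymptotics of redescending M-estimators in increasing dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smucler proved consistency, the rate $\sqrt{p/n}$, and asymptotic normality for regression M-estimators with a bounded loss, an estimated scale and a growing number $p$ of covariates. We derive all three theorems from two short lemmas. The main device is to round the fitted values to a fixed grid. When $p/n\to0$, only $e^{o(n)}$ deterministic vectors remain, whatever the design. One union bound then gives both global consistency and the curvature needed for the rate. The deepest results quoted are Hoeffding's inequality and Lindeberg's theorem. The proof also works under weaker hypotheses than the original.

## 1. The theorem and its background

### Setting

Consider the model
$$y_i=x_i^T\beta_0+u_i,\qquad 1\le i\le n.$$
The dimension $p\ge1$, the parameter $\beta_0$ and the deterministic vectors $x_i\in\mathbb R^p$ may depend on $n$. The errors are independent copies of a variable $u$ whose law does not depend on $n$. The matrix $\Sigma=\frac1n\sum_i x_ix_i^T$ is nonsingular.

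Let $\rho$ be a *bounded $\rho$-function*. This means that $\rho$ is even and continuous, $\rho(0)=0$, and on $[0,\infty)$ it is nondecreasing with limit $1$ and strictly increasing where it is below $1$.

Let $s_n>0$ be any random variables with $s_n\to s_0\in(0,\infty)$ in probability. They may depend on the data in any way, and no rate is assumed. The estimator is any measurable global minimizer
$$\hat\beta\in\arg\min_{\beta\in\mathbb R^p}\sum_i\rho\Big(\frac{y_i-x_i^T\beta}{s_n}\Big).\tag{1}$$

Following Davies [3], for $0<\alpha<1$ and $n\ge 1/\alpha$ put
$$\eta_n(\alpha)=\min_{\#A=\lfloor n\alpha\rfloor}\ \min_{\|z\|=1}\ \max_{i\in A}|x_i^Tz|,$$
where $A\subset\{1,\dots,n\}$. We use four conditions.

* **(F)** The variable $u$ has an even density $f$ that is nonincreasing on $(0,\infty)$ and strictly decreasing on some interval $(0,\delta)$.
* **(R)** The loss is $C^2$ and, with $\psi=\rho'$, the function $\psi'$ is Lipschitz. The functions $\psi(t)$, $\psi'(t)$, $t\psi'(t)$ and $t\psi''(t)$ are bounded, and $\gamma:=E\psi'(u/s_0)>0$. (The derivative of a Lipschitz function is taken to be $0$ where it does not exist.)
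* **(X)** For some $\alpha\in(0,1)$, $\liminf_n\eta_n(\alpha)>0$.
* **(U)** As $K\to\infty$,
$$T(K):=\sup_n\sup_{\|z\|=1}\frac1n\sum_i(x_i^Tz)^2\,\mathbf 1\{|x_i^Tz|>K\}\longrightarrow0.$$

**Theorem.** *Assume (F) and $p/n\to0$.*

**(a)** *For every $\alpha\in(0,1)$, $\eta_n(\alpha)\|\hat\beta-\beta_0\|\to0$ in probability.*

**(b)** *If (R), (X) and (U) also hold, then $\|\hat\beta-\beta_0\|=O_P(\sqrt{p/n})$.*

**(c)** *Under the hypotheses of (b), let $a_n\in\mathbb R^p$ be deterministic unit vectors, and put*
$$r_n^2=a_n^T\Sigma^{-1}a_n,\qquad w_i=\frac{a_n^T\Sigma^{-1}x_i}{r_n\sqrt n},\qquad \mu_n=\max_i|w_i|.$$
*If $p\mu_n\to0$, then*
$$\frac{\sqrt n}{r_n}\,a_n^T(\hat\beta-\beta_0)\ \xrightarrow{d}\ N\Big(0,\ \frac{s_0^2\,E\psi^2(u/s_0)}{\gamma^2}\Big).$$
*The condition $p\mu_n\to0$ holds for every choice of $a_n$ if $\max_i\|x_i\|^2=o(n/p^2)$.*

### Previous results

Huber [5] and Yohai and Maronna [14] treated convex losses with growing $p$. Portnoy [10, 11] and Mammen [8] allowed faster growth. For nonconvex losses, however, their results concern some root of the estimating equation, which need not be the minimizer (1). Davies [3] proved consistency of S-estimators when $(p\log n)/n\to0$.

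The best results I know for (1) are Smucler's [12, Theorems 4.3–4.5]. All numbering and comparisons here refer to the arXiv version of that paper. It proves:

* conclusion (a) under (F), $p/n\to0$ and a differentiability condition R1;
* conclusion (b) under (F), a smoothness condition R2, design conditions X1–X5 and $(p\log n)/n\to0$;
* conclusion (c) under the additional condition X6, which is $\max_i\|x_i\|^2=o(n/p^2)$.

Condition R2 requires $\rho\in C^3$ with $\psi''$ bounded, together with all the bounds in (R) and $\gamma>0$. So R2 implies (R). Condition X3 is (X), and X5 specialized to $\beta=0$ is (U). **Thus the Theorem contains all three of Smucler's theorems at full strength.**

Later related work addresses different settings. Loh [7] studies local stationary points of penalized criteria. Mei, Bai and Montanari [9] obtain the rate $\sqrt{(p\log n)/n}$ for sub-Gaussian random designs, a fixed scale and a bounded parameter set. Kuchibhotla [6] gives short deterministic arguments that produce a root near the target, but for a nonconvex loss they do not identify it with the global minimizer. I know of no proof of Smucler's theorems other than the original.

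### What is new

The contribution is the proof. It keeps the classical order of consistency, rate and linearization, but removes the machinery behind each step.

| Task | In [12] | Here |
|---|---|---|
| Uniform law of large numbers | Symmetrization, Gaussian chaining, VC entropy bounds | Rounding and a union bound (Lemma 1) |
| Curvature | Portnoy's Lemma 3.1 in [10], quoted and adapted to a random scale | Lemma 1 again |
| Random scale | Bracketing numbers, two further maximal inequalities, a tightness criterion in $C[0,1]$ | One integration and one variance (Lemma 2) |

Several improvements come at no extra cost:

* Part (a) needs no differentiability.
* Part (b) needs only $p/n\to0$, with no logarithm, and does not assume X1 or X4.
* Condition (R) covers Tukey's bisquare loss, which is not $C^3$ and so fails R2.
* For contrasts with $\mu_n=O(n^{-1/2})$, part (c) needs only $p^2/n\to0$. An example is the intercept when the other covariates are centered. By comparison, X3 and X6 force $p^3/n\to0$.

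The ingredients are classical. The count of regions cut out by hyperplanes goes back to Schläfli; see Cover [2]. Combining such a count with a union bound is the idea of Vapnik and Chervonenkis [13], and quantizing function values is a familiar device in learning theory. Lemma 2 rests on the one-dimensional Sobolev inequality. The plan of (a) is that of [3, 12], and the monotonicity used there is the one-dimensional case of Anderson's inequality [1]. Truncating $x_i^Tz$ in (b) follows Portnoy [10].

## 2. Two lemmas

Dividing $y_i,u_i,\beta_0,\hat\beta$ and $s_n$ by $s_0$, we may assume in Sections 2 and 3 that $s_0=1$.

We use Hoeffding's inequality [4] in the following form. If $Y_1,\dots,Y_n$ are independent and $|Y_i|\le1$, then
$$P\Big(\Big|\frac1n\sum_i(Y_i-EY_i)\Big|>\varepsilon\Big)\le2e^{-n\varepsilon^2/2}.$$

**Lemma 1.** *Let $g:\mathbb R^2\to\mathbb R$ be bounded and continuous. Suppose that for each $\xi$, the function $g(\xi,t)$ has limits as $t\to\pm\infty$. If $p/n\to0$, then for any design*
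$$\sup_{b\in\mathbb R^p}\Big|\frac1n\sum_i\big[g(u_i,x_i^Tb)-Eg(u,x_i^Tb)\big]\Big|=o_P(1).$$

*Proof.* **Counting.** Let $N(M,d)$ be the largest number of patterns $(\mathbf 1\{\ell_j(b)>0\})_{j\le M}$ that $M$ affine functions $\ell_j$ can produce as $b$ ranges over $\mathbb R^d$. Clearly $N(0,d)=N(M,0)=1$.

The points sharing a pattern of the first $M-1$ functions form a convex set. The last function can split this set only if it is nonconstant and the set meets the hyperplane $\{\ell_M=0\}$. Hence
$$N(M,d)\le N(M-1,d)+N(M-1,d-1).$$
By induction, $N(M,d)\le\theta^{-d}(1+\theta)^M$ for $0<\theta\le1$. Taking $\theta=p/n$ gives, for each fixed $k$,
$$\log N(kn,p)\le p\log(n/p)+kp=o(n).\tag{2}$$

**Rounding.** We may assume $|g|\le1$. Fix an integer $m\ge1$ and consider the grid $\{j/m:\ j\in\mathbb Z,\ |j|\le m^2\}$. Let $q_m(t)$ be the smallest grid point that is at least $t$, with $q_m(t)=m$ for $t>m$.

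The vector $(q_m(x_i^Tb))_{i\le n}$ is determined by the pattern of the $(2m^2+1)n$ affine functions $x_i^Tb-j/m$. By (2), as $b$ varies this vector ranges over a deterministic set of size $e^{o(n)}$.

Put $\omega_m(\xi)=\sup_t|g(\xi,t)-g(\xi,q_m(t))|\le2$. Each function $g(\xi,\cdot)$ has limits at $\pm\infty$ and is therefore uniformly continuous. These two facts give $\omega_m(\xi)\to0$ as $m\to\infty$, and so $E\omega_m(u)\to0$ by bounded convergence.

Replacing each $x_i^Tb$ by $q_m(x_i^Tb)$ changes the centered average by at most $\frac1n\sum_i\omega_m(u_i)+E\omega_m(u)$, for all $b$ at once. Apply Markov's inequality to this error, and Hoeffding's inequality to each rounded vector. The probability that the supremum in the lemma exceeds $2\varepsilon$ is then at most
$$\frac{2E\omega_m(u)}{\varepsilon}+2e^{o(n)-n\varepsilon^2/2}.$$
Let $n\to\infty$ and then $m\to\infty$. ∎

Next let $\varphi$ be bounded and Lipschitz, and suppose that $\varphi^*(t):=t\varphi'(t)$ is bounded. Under (R), both $\psi$ and $\psi'$ are such functions. The fundamental theorem of calculus gives
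$$\varphi(t/s)-\varphi(t)=-\int_1^s\varphi^*(t/r)\,\frac{dr}{r}.\tag{3}$$

**Lemma 2.** *Let $\varphi$ be as above. For each $n$, let $c_1,\dots,c_n$ be deterministic vectors of any common dimension, not all zero. Put $B_n^2=\sum_i\|c_i\|^2$ and define, for $s>0$,*
$$G_\varphi(s)=\sum_i\big[\varphi(u_i/s)-E\varphi(u/s)\big]c_i.$$
*Then $\|G_\varphi(s_n)-G_\varphi(1)\|=o_P(B_n)$ and $\|G_\varphi(s_n)\|=O_P(B_n)$.*

*Proof.* For fixed $s$ the summands are independent and centered, so $E\|G_\varphi(s)\|^2\le\|\varphi\|_\infty^2B_n^2$. The same bound holds with $\varphi^*$ in place of $\varphi$. By (3) and Fubini's theorem,
$$E\sup_{|\log s|\le\delta}\|G_\varphi(s)-G_\varphi(1)\|\le\int_{e^{-\delta}}^{e^\delta}E\|G_{\varphi^*}(r)\|\,\frac{dr}r\le2\delta\|\varphi^*\|_\infty B_n.$$
Therefore
$$P\big(\|G_\varphi(s_n)-G_\varphi(1)\|>\varepsilon B_n\big)\le P(|\log s_n|>\delta)+2\delta\|\varphi^*\|_\infty/\varepsilon.$$
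Letting $n\to\infty$ and then $\delta\to0$ proves the first claim. The second follows from the first and the variance bound at $s=1$. ∎

## 3. Proof of the Theorem

Write $\hat b=\hat\beta-\beta_0$ and $v_i=x_i^T\hat b$. For any $b\in\mathbb R^p$, the definition of $\eta_n$ shows that fewer than $\lfloor n\alpha\rfloor$ indices satisfy $|x_i^Tb|<\eta_n(\alpha)\|b\|$. Thus
$$\#\{i:\ |x_i^Tb|\ge\eta_n(\alpha)\|b\|\}\ge(1-\alpha)n.\tag{4}$$

### (a) Consistency

Let $D(t)=E\rho(u-t)-E\rho(u)$, which is an even function. We have $E\rho(u-t)=\int_0^\infty P(|u-t|>r)\,d\rho(r)$. Hence, for $t\ge0$,
$$D(t)=\int_0^\infty\!\!\int_0^t\big[f(\xi-r)-f(\xi+r)\big]\,d\xi\,d\rho(r).$$
By (F), the integrand is nonnegative, and it is positive for small $\xi,r>0$. The measure $d\rho$ gives positive mass to every interval $(0,\delta)$. So $D$ is nondecreasing on $[0,\infty)$ and positive on $(0,\infty)$.

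The function $\xi\mapsto\rho(e^\xi)$ is continuous with finite limits at $\pm\infty$, so it is uniformly continuous. It follows that $\sup_t|\rho(t/s_n)-\rho(t)|=o_P(1)$. Comparing $\hat\beta$ with $\beta_0$ in (1) therefore gives
$$\frac1n\sum_i\big[\rho(u_i-v_i)-\rho(u_i)\big]\le o_P(1).$$

Apply Lemma 1 with $g(\xi,t)=\rho(\xi-t)$, at $b=\hat b$ and at $b=0$. It shows that the left side equals $\frac1n\sum_iD(v_i)+o_P(1)$. By (4),
$$0\le(1-\alpha)\,D\big(\eta_n(\alpha)\|\hat b\|\big)\le\frac1n\sum_iD(v_i)=o_P(1).$$
Since $D(t)\ge D(\varepsilon)>0$ for $t\ge\varepsilon>0$, this proves (a).

### (b) Rate

By (4), $z^T\Sigma z\ge(1-\alpha)\eta_n(\alpha)^2$ for unit vectors $z$. Also $z^T\Sigma z\le K^2+T(K)$ for every $K$. So by (X) and (U), for large $n$ the eigenvalues of $\Sigma$ lie in a fixed interval $[\lambda,\tau]\subset(0,\infty)$. In particular,
$$\sum_i\|x_i\|^2\le\tau np,\qquad \sum_iv_i^2\le\tau n\|\hat b\|^2.\tag{5}$$
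By (a) and (X), $\|\hat b\|=o_P(1)$.

Define the slopes
$$h_i=\int_0^1\psi'\Big(\frac{u_i-\theta v_i}{s_n}\Big)\,d\theta,$$
so that $\psi((u_i-v_i)/s_n)=\psi(u_i/s_n)-h_iv_i/s_n$. The gradient of the criterion in (1) vanishes at $\hat\beta$, which says exactly that
$$\sum_ih_iv_ix_i=s_n\sum_i\psi(u_i/s_n)\,x_i.\tag{6}$$

Let $C$ bound $|\psi'(t)|$, $|\psi''(t)|$ and $|t\psi''(t)|$. Then $|h_i-\gamma|\le2C$ and
$$|h_i-\psi'(u_i/s_n)|\le C|v_i|/s_n.\tag{7}$$
By (3), $|\psi'(u_i/s_n)-\psi'(u_i)|\le C|\log s_n|$. Together with (5) and the Cauchy–Schwarz inequality, these bounds give
$$\Delta_n:=\frac1n\sum_i|h_i-\psi'(u_i)|\le\frac{C\sqrt\tau\,\|\hat b\|}{s_n}+C|\log s_n|=o_P(1).$$

Fix $K$ with $2CT(K)\le\gamma\lambda/4$, and put $Q(t)=\min(t^2,K^2)$. Let $z$ be a unit vector. Replacing first $(x_i^Tz)^2$ by $Q(x_i^Tz)$, and then $h_i$ by $\psi'(u_i)$, we get
$$\Big|\frac1n\sum_i(h_i-\gamma)(x_i^Tz)^2\Big|\le2CT(K)+K^2\Delta_n+\Big|\frac1n\sum_i\big(\psi'(u_i)-\gamma\big)Q(x_i^Tz)\Big|.$$
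The last term is $o_P(1)$ uniformly in $z$, by Lemma 1 with $g(\xi,t)=\psi'(\xi)Q(t)$. So, with probability tending to one,
$$\frac1n\sum_ih_i(x_i^Tz)^2\ge\frac{\gamma\lambda}2\quad\text{for all unit vectors }z.$$

On this event, taking the inner product of (6) with $\hat b/n$ yields
$$\frac{\gamma\lambda}2\|\hat b\|^2\le\frac1n\sum_ih_iv_i^2\le\frac{s_n\|\hat b\|}n\,\Big\|\sum_i\psi(u_i/s_n)x_i\Big\|.$$
Since $\psi$ is odd and $u$ is symmetric, $E\psi(u/s)=0$ for every $s>0$. By Lemma 2 with $\varphi=\psi$ and $c_i=x_i$, and by (5), the last norm is $O_P(\sqrt{np})$. Hence $\|\hat b\|=O_P(\sqrt{p/n})$.

### (c) Normality

The definition of $w_i$ gives
$$\sum_iw_i^2=1,\qquad Z_n:=\frac{\sqrt n}{r_n}\,a_n^T\hat b=\sum_iw_iv_i.$$
Put $\gamma(s)=E\psi'(u/s)$. By (3), $\gamma(s_n)\to\gamma$ in probability. Multiply (6) on the left by $a_n^T\Sigma^{-1}/(r_n\sqrt n)$ and rearrange:
$$\gamma(s_n)Z_n=s_n\sum_iw_i\psi(u_i/s_n)-R_1-R_2,$$
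where
$$R_1=\sum_i\big[h_i-\psi'(u_i/s_n)\big]w_iv_i,\qquad R_2=\hat b^T\sum_i\big[\psi'(u_i/s_n)-\gamma(s_n)\big]w_ix_i.$$

By (7), (5) and (b),
$$|R_1|\le C\mu_n\tau n\|\hat b\|^2/s_n=O_P(p\mu_n).$$
By Lemma 2 with $\varphi=\psi'$ and $c_i=w_ix_i$, together with (5) and (b),
$$|R_2|\le\|\hat b\|\,O_P(\mu_n\sqrt{np})=O_P(p\mu_n).$$
Both remainders are therefore $o_P(1)$.

By Lemma 2 with $\varphi=\psi$ and $c_i=w_i$,
$$\sum_iw_i\psi(u_i/s_n)=\sum_iw_i\psi(u_i)+o_P(1).$$
The summands on the right are independent and centered, with total variance $E\psi^2(u)$. Each is bounded by $\mu_n\|\psi\|_\infty\to0$. By Lindeberg's theorem their sum converges in law to $N(0,E\psi^2(u))$. Slutsky's lemma now gives $Z_n\xrightarrow{d}N(0,E\psi^2(u)/\gamma^2)$. Undoing the normalization $s_0=1$ gives the stated variance.

Finally, by the Cauchy–Schwarz inequality,
$$w_i^2\le\frac{x_i^T\Sigma^{-1}x_i}{n}\le\frac{\|x_i\|^2}{\lambda n}.$$
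So $\max_i\|x_i\|^2=o(n/p^2)$ implies $p\mu_n\to0$. This completes the proof. ∎

## 4. S- and MM-estimators

To apply the Theorem to S- and MM-estimators, one needs their scale estimate to converge. In [12, Lemma 4.1] this is obtained by modifying a proof in [3]. It also follows directly from Lemma 1.

Let $\rho_0$ be a bounded $\rho$-function and let $0<\kappa<1$. Define
$$S(\beta)=\inf\Big\{s>0:\ \frac1n\sum_i\rho_0\Big(\frac{y_i-x_i^T\beta}{s}\Big)\le\kappa\Big\},\qquad \hat s=\inf_\beta S(\beta).$$

**Proposition.** *Under (F) and $p/n\to0$, $\hat s$ converges in probability to the unique $\sigma>0$ with $E\rho_0(u/\sigma)=\kappa$.*

*Proof.* The function $H(s)=E\rho_0(u/s)$ is continuous, with limits $1$ at $0$ and $0$ at $\infty$. It is strictly decreasing, because just to the right of $0$ the density $f$ is positive and $\rho_0$ is strictly increasing. So $\sigma$ exists and is unique.

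Fix $s>\sigma$. By the law of large numbers, $\frac1n\sum_i\rho_0(u_i/s)\to H(s)<\kappa$ in probability. Hence $\hat s\le S(\beta_0)\le s$ with probability tending to one.

Now fix $0<s<\sigma$. The inequality $D\ge0$ from the proof of (a), applied to the loss $\rho_0(\cdot/s)$, gives $E\rho_0((u-t)/s)\ge H(s)>\kappa$ for all $t$. By Lemma 1, with probability tending to one,
$$\inf_{b\in\mathbb R^p}\frac1n\sum_i\rho_0\Big(\frac{u_i-x_i^Tb}{s}\Big)>\kappa.$$
The average is nonincreasing in $s$, so on this event $\hat s\ge s$. ∎

In particular, $\hat s>0$ with probability tending to one. On that event an S-estimator, meaning a minimizer of $S$, solves (1) with $\rho=\rho_0$ and $s_n=\hat s$. Indeed, by continuity in $s$, the average loss at scale $\hat s$ is at least $\kappa$ for every $\beta$, with equality at a minimizer of $S$. The associated MM-estimator is by definition (1) with $s_n=\hat s$ and a loss $\rho\le\rho_0$. The Theorem therefore applies to both, with $s_0=\sigma$.
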